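# Degenerate $f(\text{Riemann})$ theories of gravity and their degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all Lagrangians $f(\text{Riemann})$ whose kinetic matrix has rank one and, in even dimensions, all those of rank two that are analytic at zero curvature. We count the degrees of freedom of every theory with an Einstein limit, exactly if the kinetic matrix does not vanish at zero curvature and to within one otherwise. In four dimensions, the only such theories with at most three degrees of freedom are then the $F(\mathcal R,\text{Gauss–Bonnet})$ theories with vanishing Hessian determinant. We also complete the count for $\text{Weyl}^2$ gravity in $D>4$.

## I. Introduction

Lovelock determined in 1971 the metric theories of gravity whose field equations are of second order [1]. Other choices of $f$ in the action
$$S=\frac12\int \mathrm d^Dx\,\sqrt{-g}\,f(R_{\mu\nu\rho\sigma}) \tag{1.1}$$
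are expected to have more than the $\mathcal N_0=D(D-3)/2$ degrees of freedom of General Relativity.[^1]

[^1]: We take $D\ge3$ and set $n=D(D-1)/2$. The letter $R$ denotes the whole Riemann tensor, $\mathcal R$ the Ricci scalar, and primes derivatives with respect to $R$. The function $f$ is real-analytic on a connected open set of curvature tensors and invariant under the connected Lorentz group, so parity-odd terms are allowed. "Generic" means on an open dense set.

Deruelle, Sasaki, Sendouda and Yamauchi put (1.1) in canonical form [2]. They found that the extra degrees of freedom are governed by the invertibility of
$$2\Psi^{ij}+\frac{\partial f}{\partial\Omega_{ij}}=0 , \tag{1.2}$$
where $\Omega_{ij}=R_{i\mathbf nj\mathbf n}$, $\mathbf n$ is the normal to the foliation and $\Psi^{ij}$ is an auxiliary field. The relevant number is thus the generic rank $r$ of the kinetic matrix $\partial^2f/\partial\Omega\,\partial\Omega$. Their formalism does not say which functions have a given rank. For $r<n$ it also leaves the constraints to be analysed case by case, and they left the case of $\text{Weyl}^2$ in $D>4$ open.

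The "fully degenerate" scalars, those with $r=0$, are known. In $D=4$ they are the linear combinations of $1$, $\mathcal R$, the Gauss–Bonnet term $\mathcal G$, the Pontryagin term $\mathcal P$ and the cubic $\mathcal T=\mathrm{tr}(\star R)^3$ [3,4]. In general they are spanned by the Lovelock scalars $\mathcal L_m$ and, when $4$ divides $D$, finitely many explicit parity-odd polynomials [5].

For $0<r<n$ earlier work concerns particular families. Crisostomi, Noui, Charmousis and Langlois analysed $\mathcal T$, $f(\mathcal G)$ and $f(\mathcal P)$. They conjectured that in $D=4$ every Lagrangian of rank one is a function of a fully degenerate scalar ([4], footnote 6). De Felice and Tanaka noted that $F(\mathcal R,\mathcal G)$ loses a mode when the Hessian determinant of $F$ vanishes [6]. Bueno, Cano, Lasso and Ramírez rewrote any function of Lovelock scalars as a scalar–Lovelock theory [7]. Quadratic gravity in $D=4$ is treated in [8], and the conformally invariant power of $\text{Weyl}^2$ in $D=5$ in [9].

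Here we assume no particular form for $f$. We call $f$ the *envelope* of a family $L(\phi;R)$ if, locally,
$$f(R)=L(\phi(R);R),\qquad \frac{\partial L}{\partial\phi^a}=0,\qquad \det\frac{\partial^2L}{\partial\phi^a\partial\phi^b}\neq0\quad\text{at }\phi=\phi(R). \tag{1.3}$$
We say that $f$ has an *Einstein limit* if it is analytic at $R=0$ and $f=f(0)+\kappa\mathcal R+O(R^2)$ with $\kappa\ne0$. We write $\mathcal N(f)$ for the number of gravitational degrees of freedom on generic backgrounds, minimally coupled matter being allowed (see Section III A). Our results are the following.

**(a)** If $r=1$, then near a generic curvature $f$ is the envelope of a one-parameter family of fully degenerate scalars. If $r=2$, $D$ is even and $f$ is analytic at $R=0$, the same holds with two parameters.

**(b)** Let $f$ have an Einstein limit, and let $c$ be the generic rank of the antisymmetric form defined in Section III B. Then
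$$\mathcal N_0+r+\frac c2-1\;\le\;\mathcal N(f)\;\le\;\mathcal N_0+r+\frac c2 . \tag{1.4}$$
The upper value is attained if the kinetic matrix is non-zero at $R=0$.

**(c)** Let $f$ have an Einstein limit. Suppose that $D=4$, or that the trace part of the kinetic matrix is non-zero at $R=0$. Then $\mathcal N(f)\le\mathcal N_0+1$ if and only if, up to a term with vanishing field equations, $f$ is a Lovelock Lagrangian or is, near a generic curvature, the envelope of a one-parameter family
$$L=\sum_m a_m(\phi)\,\mathcal L_m . \tag{1.5}$$

**(d)** In $D>4$, $\text{Weyl}^2$ gravity has $D(D-2)-2$ degrees of freedom on every vacuum solution that is not conformally flat.

Result (a) settles the conjecture of [4] in every dimension, with an amendment that the examples of [6] make necessary. For instance $\mathcal G^2/\mathcal R$ has rank one, being the envelope of $2\phi\,\mathcal G-\phi^2\mathcal R$. Result (c) is an analogue of Lovelock's theorem for theories with one extra mode.

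Section II proves (a), Section III proves (b), and Section IV derives (c) and (d). A weak-curvature limit is computed in the Appendix.

## II. Solving the rank condition

### A. Covariant form of the kinetic matrix

Let $\mathsf K$ be the space of algebraic curvature tensors. For a covector $\xi\neq0$ and a symmetric tensor $\gamma$ set
$$X(\xi,\gamma)_{\mu\nu\rho\sigma}=\xi_\mu\xi_\rho\gamma_{\nu\sigma}+\xi_\nu\xi_\sigma\gamma_{\mu\rho}-\xi_\mu\xi_\sigma\gamma_{\nu\rho}-\xi_\nu\xi_\rho\gamma_{\mu\sigma}. \tag{2.1}$$
Up to a factor this is the symbol of the linearised Riemann tensor. It vanishes exactly when $\gamma$ is pure gauge, $\gamma_{\mu\nu}=\xi_{(\mu}\zeta_{\nu)}$. For fixed $\xi$ the tensors (2.1) form an $n$-dimensional space $\mathsf K_\xi$, spanned by
$$Y_{\xi\eta}=X(\xi,\eta\eta)=(\xi\wedge\eta)\otimes(\xi\wedge\eta). \tag{2.2}$$
As in [5], we shall test identities on these tensors. They span $\mathsf K$, and $Y_{\xi\eta}$ belongs to both $\mathsf K_\xi$ and $\mathsf K_\eta$.

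When $\xi=\mathbf n$, the elements of $\mathsf K_\xi$ are the tensors whose only non-zero components are $\Omega_{ij}$. Hence $r$ is the generic rank of
$$A(\gamma_1,\gamma_2)=f''\big(X(\xi,\gamma_1),X(\xi,\gamma_2)\big), \tag{2.3}$$
which is a quartic polynomial in $\xi$. To a linear function $Q$ on $\mathsf K$ we associate the symmetric tensor $v_Q(\xi)$ defined by $v_Q\cdot\gamma=Q(X(\xi,\gamma))$. We need two algebraic facts.

*Degrees.* Let $p(\xi,\eta)\ne0$ be a polynomial of bidegree $(d,m)$, unchanged by $\eta\to\eta+t\xi$. It is a highest-weight vector of weight $d-m$ for $SL(2)$ acting on the pair $(\xi,\eta)$. Therefore $d\ge m$. If $d=m$, then $p$ is invariant and is a polynomial in $\xi\wedge\eta$.

Taking $\gamma=\eta\eta$, we see that a non-zero gauge-invariant linear form in $\gamma$, polynomial of degree $d$ in $\xi$, has $d\geq2$, and equals some $v_Q$ if $d=2$. In particular the components of a non-zero $v_Q$ have no common factor.

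Similarly, a non-zero gauge-invariant two-form $e(\gamma_1,\gamma_2)$ has $d\ge3$. Indeed $e(\eta\eta,\eta\zeta)$ is cubic in $\eta$, and it is non-zero because its $\eta$-derivative along $\zeta$ is $e(\eta\eta,\zeta\zeta)$.

*Division.* Let $v_a=v_{Q_a}$, and suppose the components of $v_1\wedge\dots\wedge v_r$ have no common factor. Suppose $c^av_a$ or $c^{ab}v_a\otimes v_b$ is polynomial in $\xi$, with rational coefficients. By Cramer's rule their denominators divide the square of every component of the wedge product. The coefficients are therefore polynomials. They are constants if the expression is homogeneous of degree $2$, respectively $4$.

### B. Factorisation

Under the hypotheses of (a) we claim that, near a generic $R$,
$$f''(X_1,X_2)=\sigma^{ab}\,Q_a(X_1)\,Q_b(X_2)\qquad\text{for all }\xi\text{ and all }X_1,X_2\in\mathsf K_\xi . \tag{2.4}$$
Here $a,b=1,\dots,r$. The invertible matrix $\sigma$ and the linear functions $Q_a$ depend analytically on $R$ but not on $\xi$, and $v_1\wedge\dots\wedge v_r$ has no common factor.

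Let $r=1$. Gauss's lemma gives $A=\delta\,v\otimes v$, with $\delta$ and $v$ polynomial in $\xi$. The form $v$ is gauge invariant, so its degree is at least $2$. Since $A$ is quartic, $\delta$ is constant and $v=v_Q$. Normalise $\delta$ to $\pm1$. The formula $v=\pm A(\cdot,\gamma_0)/|A(\gamma_0,\gamma_0)|^{1/2}$, valid on an open set of $\xi$, then shows that $Q$ is analytic in $R$.

Let $r=2$. The ring $\mathcal O$ of convergent power series at $R=0$ has unique factorisation. The matrix of $2\times2$ minors of $A$ is therefore
$$\textstyle\bigwedge^2A=\delta\;e\otimes e , \tag{2.5}$$
where $e$ is a gauge-invariant two-form with coprime components in $\mathcal O[\xi]$, unique up to a unit. Its degree $d$ in $\xi$ satisfies $2d\le8$, so $d$ is $3$ or $4$.

The Taylor series of $f$ is invariant under $SO(D,\mathbb C)$. By uniqueness, this group maps the part of $e$ of lowest order in $R$ to multiples of itself. The group has no non-trivial character, so that part is invariant. For even $D$ the group contains $-1$, which fixes $R$ and $\gamma$ and reverses $\xi$. Thus $d=4$, and $\delta$ is independent of $\xi$.

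At a generic $R$ the components of $e$ are still coprime. The rank-two quadratic form $A(\gamma,\gamma)$ has constant discriminant $\delta$, so over $\mathbb C(\xi)$ it is a product of two linear forms. By Gauss's lemma they can be taken polynomial. Both are gauge invariant, so both have degree $2$, and their wedge product is a constant multiple of $e$. By the division property they span the solutions of $v_Q\wedge e=0$. This space is real and depends analytically on $R$, which proves (2.4).

### C. Integrability

Let $\mathsf D\subset\mathsf K$ be the common kernel of the $Q_a$, and let $\mathsf D_\xi=\mathsf D\cap\mathsf K_\xi$. We show that the distribution $\mathsf D$ is integrable.

For a three-dimensional space $U$ of covectors, let $\mathsf K(U)$ be the span of the $Y_{\eta\zeta}$ with $\eta,\zeta\in U$. Any two planes in $U$ meet in a line, so (2.4) holds on $\mathsf K(U)$ as well.

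Take $X,Z\in\mathsf D$. Let $Y$ lie with each of them in some $\mathsf K_\xi$ or $\mathsf K(U)$. Differentiating (2.4) gives two expressions for one third derivative,
$$f'''(Z,X,Y)=\sigma^{ab}(\partial_ZQ_a)(X)\,Q_b(Y)=\sigma^{ab}(\partial_XQ_a)(Z)\,Q_b(Y),$$
whence
$$\sigma^{ab}\,\mathrm dQ_a(Z,X)\,Q_b(Y)=0 . \tag{2.6}$$

Fix a generic $\xi$ and $Z\in\mathsf D_\xi$. Letting $Y$ range over $\mathsf K_\xi$ gives $\mathrm dQ_a(Z,X)=0$ for $X\in\mathsf D_\xi$. Now let $U$ be spanned by $\xi$ and generic $\eta,\zeta$. Since $r\le2$, the $Q_b$ are independent on the span of $Y_{\xi\eta}$ and $Y_{\xi\zeta}$, which lies in $\mathsf K_\xi\cap\mathsf K(U)$. So $\mathrm dQ_a(Z,X)=0$ for $X\in\mathsf D\cap\mathsf K(U)$ too.

These two kinds of $X$ span $\mathsf D$, because $\mathsf K(U)\subset(\mathsf D\cap\mathsf K(U))+\mathsf K_\xi$ and the spaces $\mathsf K(U)$ span $\mathsf K$. The tensors $Z$ also span $\mathsf D$ as $\xi$ varies. Indeed, a linear function $Q$ that annihilates them has $v_Q=c^av_a$, and the $c^a$ are constant by the division property.

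Thus $\mathrm dQ_a$ vanishes on $\mathsf D$. By Frobenius's theorem there are $r$ independent functions $\phi^a(R)$ such that, on every $\mathsf K_\xi$,
$$f''=\mu_{ab}(R)\,\mathrm d\phi^a\otimes\mathrm d\phi^b ,\qquad \det\mu\neq0. \tag{2.7}$$

### D. Reconstructing the Lagrangian

Fix a leaf $\phi=t$ and use coordinates $(s,y)$ on $\mathsf K$ with $s^a=\phi^a-t^a$. We construct functions $f_j$, analytic in $(R,t)$, such that
$$f_j=f+O(s^2),\qquad f_j''=O(s^j)\ \text{ on every }\mathsf K_\xi . \tag{2.8}$$
By (2.7) we may take $f_1=f-\frac12\mu_{ab}s^as^b$.

Given $f_j$, let $b(X_1,X_2)$ be the part of $f_j''(X_1,X_2)$ of degree $j$ in $s$. For $X_i\in\mathsf K_\xi$, the part of $f_j'''(X_1,X_2,X_3)$ of degree $j-1$ is
$$\frac{\partial b}{\partial s^a}(X_1,X_2)\;\mathrm d\phi^a(X_3),$$
with $\mathrm d\phi^a$ taken at $s=0$. This must be totally symmetric. For generic $\xi$ it follows that $\partial b/\partial s^a$, and hence $b$, vanishes when $X_1\in\mathsf D_\xi$.

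So $b=c_{ab}\,\mathrm d\phi^a\otimes\mathrm d\phi^b$, and $c_{ab}(s,y)$ is independent of $\xi$ by the division property. Total symmetry now says that $c_{ab}=\partial^2p/\partial s^a\partial s^b$ for some $p(s,y)$ homogeneous of degree $j+2$ in $s$. The function $f_{j+1}=f_j-p$ satisfies (2.8).

Let $M=\dim\mathsf K$ and choose a basis of $\mathsf K$ made of tensors (2.2). Every partial derivative of order $M+1$ repeats some basis direction. By (2.8), all such derivatives of $f_M$ vanish on the leaf. The degree-$M$ Taylor polynomial of $f_M$ is therefore the same polynomial at all points of the leaf. Call it $L(t;R)$.

By (2.8), $L''$ vanishes on every $\mathsf K_\xi$, and $L$ agrees with $f$ to first order along the leaf. These properties determine $L$. Indeed, a non-zero difference of two such polynomials would begin with a term $p(s,y)$ of degree at least $2$ in $s$. Its Hessian on a generic $\mathsf K_\xi$ would begin with $(\partial^2p/\partial s^a\partial s^b)\,\mathrm d\phi^a\otimes\mathrm d\phi^b\ne0$.

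We now have $f=L$ and $f'=L'$ at $t=\phi(R)$, so $\partial L/\partial\phi^a=0$ there. Differentiating again gives, on $\mathsf K_\xi$,
$$f''=-\frac{\partial^2L}{\partial\phi^a\partial\phi^b}\,\mathrm d\phi^a\otimes\mathrm d\phi^b . \tag{2.9}$$
Comparison with (2.7) gives the last condition in (1.3). Conversely, (2.9) shows that the rank of such an envelope is at most its number of parameters.

It remains to show that each $L(t;\cdot)$ is a scalar. Lorentz transformations near the identity permute the leaves and, by uniqueness, the polynomials $L(t;\cdot)$. The stabiliser of each polynomial thus has codimension at most $r\le D-2$.

A proper connected subgroup of the Lorentz group preserves a proper non-zero subspace [10]. If that subspace is non-degenerate, the subgroup has codimension at least $D-1$. Otherwise the subgroup preserves a null line, and the full stabiliser of a null line has codimension $D-2$. So $L(t;\cdot)$ is fixed at least by the stabiliser of a null line, whose complexified algebra contains a Borel subalgebra. It is then a highest-weight vector of weight zero in a finite-dimensional representation, and hence invariant. This proves (a).

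For these theories (1.2) is solved by $\Psi^{ij}=-\frac12\,\partial L/\partial\Omega_{ij}$, which involves $\Omega_{ij}$ only through the $\phi^a$. The combination $\Psi\cdot\Omega+\frac12f$ in the Hamiltonian of [2] becomes $\frac12L|_{\Omega=0}$.

## III. Counting the degrees of freedom

### A. Definition

We count the arbitrary functions of $D-1$ variables in the general solution of the field equations linearised about an analytic background. This is the count underlying Einstein's notion of strength; see [11] for recent treatments.

We use formal pseudodifferential operators. Their symbols are descending series of terms homogeneous and rational in $\xi$ and meromorphic in $x$, with product $p\circ q=\sum_\alpha\partial_\xi^\alpha p\,\partial_x^\alpha q/\alpha!$. For a square matrix of operators, let $\deg$ be the degree in $\xi$ of its Sato–Kashiwara determinant [12]. It has the following standard properties.

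- It is additive under products, and over the diagonal blocks of a block-triangular matrix.
- A $k\times k$ matrix of order $m$ has degree at most $km$, with equality exactly when its symbol of order $m$ is invertible.
- For a differential system with non-zero determinant, it is the number of arbitrary functions in the general solution near a generic point.

Let $\mathcal E$ be the self-adjoint operator given by the second variation of the action. Let $\Lambda\zeta$ be the Lie derivative of $g$ along $\partial_0^{-1}\zeta$, so that $\Lambda$ has order zero. Let $u$ be the inclusion of the perturbations with $\gamma_{0\mu}=0$. The matrix $(u,\Lambda)$ has an invertible symbol of order zero.

In vacuum $\mathcal E\Lambda=0$, and the $n$ evolution equations are given by $\mathcal E_{\rm red}=u^\dagger\mathcal Eu$. As in the canonical count, the $D$ constraints and the $D$ residual gauge functions are subtracted. We therefore define $\mathcal N$ by
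$$2\mathcal N=\deg\mathcal E_{\rm red}-2D . \tag{3.1}$$
Any other $u$ of order zero complementary to $\Lambda$ gives the same degree.

To reach arbitrary curvatures we also allow a medium. By this we mean $D$ scalars $y^A$ whose Lagrangian is any function of $y^A$ and $g^{\mu\nu}\partial_\mu y^A\partial_\nu y^B$. No energy condition is imposed. In the coordinates $x=y$ the medium adds to (1.1) an arbitrary density $V(g_{\mu\nu},x)$, and every metric is a solution for a suitable $V$.

Now $\mathcal E\Lambda$ has order zero. We require the symbol of $\Lambda^\dagger\mathcal E\Lambda$ to be invertible, which means that the medium has $D$ degrees of freedom on a fixed metric. Then $\deg\mathcal E=\deg\mathcal E_{\rm red}$, where
$$\mathcal E_{\rm red}=u^\dagger\mathcal Eu-u^\dagger\mathcal E\Lambda\,(\Lambda^\dagger\mathcal E\Lambda)^{-1}\Lambda^\dagger\mathcal Eu . \tag{3.2}$$
So (3.1) again gives the gravitational count, $2D$ being now the share of the medium. The medium affects (3.2) only at order zero and below.

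We define $\mathcal N(f)$ as the largest $\mathcal N$ found on backgrounds, with or without a medium, on which $r$ and the rank $c$ introduced next take their generic values.

### B. Reduction of the linearised equations

The fourth-order symbol of $\mathcal E_{\rm red}$ is proportional to $A$. Let $k$ be a matrix of order zero whose symbol is a basis of $\ker A$, and complete it to a basis by constant columns $\iota$. Then $\mathcal E_{\rm red}k$ has order at most $3$, while $\iota^\dagger\mathcal E_{\rm red}\iota$ has an invertible fourth-order symbol. Hence $\deg\mathcal E_{\rm red}=4r+\deg\mathcal E_3$, where
$$\mathcal E_3=k^\dagger\mathcal E_{\rm red}k-k^\dagger\mathcal E_{\rm red}\iota\,(\iota^\dagger\mathcal E_{\rm red}\iota)^{-1}\iota^\dagger\mathcal E_{\rm red}k . \tag{3.3}$$

The last term has order at most $2$. The third-order symbol $C$ of $\mathcal E_3$ is thus that of $k^\dagger\mathcal E_{\rm red}k$. It is unaffected by lower-order terms in $k$, so it is an intrinsic form on $\ker A$. Self-adjointness makes it antisymmetric. We call its rank $c$.

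Repeating the step with a basis $l$ of $\ker C$ gives $\deg\mathcal E_3=3c+\deg\mathcal E_2$. The matrix $\mathcal E_2$ has size $n-r-c$ and order at most $2$. Its second-order symbol $G$ is that of $l^\dagger\mathcal E_3l$. Since $n-D=\mathcal N_0$, we obtain on any background, with the ranks taken on that background,
$$\mathcal N\le\mathcal N_0+r+\frac c2,\qquad\text{with equality if and only if }\det G\not\equiv0 . \tag{3.4}$$

### C. Theories with an Einstein limit

For such theories the Appendix constructs backgrounds with generic $r$ and $c$ on which $G$ is under control. At one point and one timelike $\xi$, $G$ is arbitrarily close to a non-zero multiple of the DeWitt form
$$\gamma_{ij}\gamma^{ij}-(\gamma^i{}_i)^2 , \tag{3.5}$$
restricted to a fixed subspace $\mathsf S$ of dimension $n-r-c$. The components are taken orthogonal to $\xi$, and $\mathsf S$ is a limit of subspaces of $\ker A$ as $R\to0$.

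The form (3.5) is positive on traceless tensors and negative on the pure trace. Equality therefore holds in (3.4) if $\ker A$ consists of traceless tensors. At $R=0$, rotational invariance gives
$$A(\gamma,\gamma)=\alpha\,(\gamma^i{}_i)^2+\beta\,|\gamma_{\rm traceless}|^2 . \tag{3.6}$$
When $f(0)=0$, non-zero $\alpha$ and $\beta$ signal the scalar and the massive spin-2 field of flat space. If $(\alpha,\beta)\ne(0,0)$, then $\mathsf S$ is either traceless or pure trace, and equality holds again.

In the remaining cases we use the fact that (3.5) has Lorentzian signature. Its restriction to any subspace has corank at most one, and hence so has $G$.

Suppose the corank is one. A third elimination leaves a scalar operator $\mathcal E_1=w^\dagger\mathcal E_{\rm red}w$, where the column $w$ has order zero and non-zero symbol. Then
$$\deg\mathcal E_{\rm red}=2n+2r+c-2+\operatorname{ord}\mathcal E_1 . \tag{3.7}$$
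The eliminated block has an inverse of order at most $-2$. Adding to $\mathcal E_{\rm red}$ an operator $\Delta$ of order zero thus changes $\mathcal E_1$ by $w^\dagger\Delta w$, up to terms of negative order.

Now add to $V$ the term $\lambda\sum_{\mu\nu}(g_{\mu\nu}-\bar g_{\mu\nu})^2$, where $\bar g$ is the background. The background remains a solution. For large $\lambda$ the medium satisfies our invertibility requirement. The order-zero symbol in (3.2) then grows like $\lambda$ times a Schur complement of a positive-definite matrix, which is itself positive definite.

Two suitable values of $\lambda$ therefore give operators $\mathcal E_1$ whose difference has order exactly zero. One of them has $\operatorname{ord}\mathcal E_1\ge0$, and (3.7) gives the lower bound in (1.4). This proves (b).

## IV. Applications

### A. $f=L(\phi(R);R)$

We first compute $C$ for an envelope of fully degenerate scalars with $r\le2$. The case $r=0$, with no parameter, is included.

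Treat the $\phi^a$ as auxiliary fields. Eliminating their perturbations adds to the operator at fixed $\phi(x)$ a term proportional to $q^\dagger(\partial_\phi^2L)^{-1}q$. Here $q$ has order $2$ and its symbol annihilates $\ker A$, so this term does not contribute to $C$.

At fixed $\phi(x)$, terms of order above two come only from $L''(\delta R,\delta R)$. Their fourth-order symbol vanishes. In normal coordinates their third-order symbol is proportional to $(\partial_\mu L'')(X_1,\partial X_2/\partial\xi_\mu)$, where $X_i=X(\xi,\gamma_i)$. In particular $C$ is linear in $\nabla R$.

The possible values of $\nabla R$ are spanned by $\eta\otimes Z$ with $Z=X(\eta,\gamma_3)$. For such a value,
$$C(\gamma_1,\gamma_2)\;\propto\;\tau(\gamma_1,\gamma_2,\gamma_3)+\mathrm d\phi^a(Z)\;\nu[\partial L/\partial\phi^a](\gamma_1,\gamma_2), \tag{4.1}$$
where
$$\nu[\ell](\gamma_1,\gamma_2)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\ell''\big(X(\xi,\gamma_1),X(\xi+t\eta,\gamma_2)\big) \tag{4.2}$$
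and $\tau$ is the derivative of $\nu[L]$ along $Z$ at fixed $\phi$.

To describe $\tau$, take $\xi_1,\xi_2,\xi_3$ in the plane of $\xi$ and $\eta$, and write $\xi_i\wedge\xi_j=[ij]\,\xi\wedge\eta$. The expression $L'''(X(\xi_1,\gamma_1),X(\xi_2,\gamma_2),X(\xi_3,\gamma_3))$ is quadratic in each $\xi_i$ and vanishes when two of them are parallel. It therefore equals $[12][23][13]\,\tau$. Consequently $\tau$ is totally antisymmetric. By gauge invariance it depends only on the restrictions of the $\gamma_i$ to the space $\Pi$ of vectors annihilated by $\xi$ and $\eta$.

For generic $\xi$ and $\eta$, the condition $X(\eta,\gamma)\in\mathsf D$ leaves the restriction of $\gamma$ to $\Pi$ arbitrary. Otherwise, for every $\xi$, some non-zero combination of the matrices $v_a(\eta)$ would annihilate $\xi$. For $r=1$ this would mean $v_1=0$. For $r=2$ it would make $v_1\xi$ and $v_2\xi$ always parallel, which forces two symmetric matrices to be proportional. The same holds with $\xi$ and $\eta$ exchanged.

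Polarised on $Y_{\xi_1\eta_1},\dots,Y_{\xi_m\eta_m}$, the Lovelock scalar $\mathcal L_m$ is proportional to the Gram determinant of the $2m$ covectors. This vanishes to second order when two covectors coincide, so $\nu[\mathcal L_m]=0$. Lovelock Lagrangians and the envelopes (1.5) thus have $c=0$. By (3.4) they have $\mathcal N(f)\le\mathcal N_0+1$, which is the sufficiency in (c). We now prove necessity.

### B. One extra degree of freedom in $D=4$

Suppose $\mathcal N(f)\le3$. By (1.4), $r+c/2\le2$. By (a) and the list of fully degenerate scalars, $f$ is locally the envelope of
$$L=a_0+a_1\mathcal R+a_2\,\mathcal G+a_3\mathcal P+a_4\mathcal T , \tag{4.3}$$
with coefficients depending on $r$ parameters.

Suppose first that $a_4\not\equiv0$. On tensors $\pi_i\otimes\pi_i$, with $\pi_i$ simple two-forms, the polarisation of $\mathcal T$ is proportional to $(\pi_1\wedge\pi_2)(\pi_2\wedge\pi_3)(\pi_3\wedge\pi_1)$. So $\tau$ is a non-zero volume form on the three-dimensional space of restrictions to $\Pi$.

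Choose $Z\in\mathsf D_\eta$ in (4.1). We obtain every two-form that depends only on the restrictions to $\Pi$. As $\eta$ varies these span all gauge-invariant two-forms, since any two vectors annihilated by $\xi$ lie in some $\Pi$. By linearity in $\nabla R$, $C$ can be any two-form on the $(6-r)$-dimensional space $\ker A$. Thus $c=6,4,4$ for $r=0,1,2$, contradicting $r+c/2\le2$.

Suppose next that $a_4\equiv0$ and $a_3$ is not constant. The polarisation of $\mathcal P$ is proportional to $(\pi_1\wedge\pi_2)(\pi_1\cdot\pi_2)$. For generic $\eta$ and $Z$, in the rest frame of $\xi$, (4.1) is then a non-zero multiple of
$$\epsilon^{ijk}\,\eta_k\,(\gamma_1)_{il}\,(\gamma_2)_j{}^l . \tag{4.4}$$
This form has rank $4$, its kernel being spanned by $\delta_{ij}$ and $\eta_i\eta_j$. For generic $\eta$, the tensor $\eta_i\eta_j$ is not in $\ker A$. The image of $\ker A$ in the four-dimensional symplectic quotient therefore has dimension $4$ if $r=1$, and at least $3$ if $r=2$. This gives $c\ge4$ and $c\ge2$ respectively, again a contradiction.

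Hence $a_4=0$ and $a_3$ is constant. If $r=2$, the $\mathrm d\phi^a$ span the same plane as $\mathrm d\mathcal R$ and $\mathrm d\mathcal G$. Then $\ker A$ is traceless, and Section III C gives $\mathcal N(f)=4$. Therefore $r\le1$, which proves (c) in $D=4$. Explicitly, the theories with at most three degrees of freedom are locally
$$f=F(\mathcal R,\mathcal G)+\text{const}\times\mathcal P,\qquad F_{\mathcal R\mathcal R}F_{\mathcal G\mathcal G}=F_{\mathcal R\mathcal G}^2 . \tag{4.5}$$

As a check, $(r,c)=(1,0)$, $(1,4)$ and $(0,6)$ for $f(\mathcal G)$, $f(\mathcal P)$ and $\mathcal T$. The right-hand side of (3.4) is then $3$, $5$ and $5$. These are the numbers found in [4] by Dirac's algorithm.

### C. One extra degree of freedom in any $D$

Now let $\alpha\ne0$ in (3.6), and suppose $\mathcal N(f)\le\mathcal N_0+1$. The upper value in (1.4) is attained and $r\ge1$, so $r=1$ and $c=0$. By (a), $f$ is the envelope of a one-parameter family $L$. Set $\ell=\partial L/\partial\phi$.

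Take $Z\in\mathsf D_\eta$ in (4.1). The restrictions of all three $\gamma_i$ to $\Pi$ are arbitrary, so $\tau=0$ at $\phi=\phi(R)$.

Taking $Z\notin\mathsf D_\eta$, we find that $\nu[\ell]$ vanishes on the hyperplane $\ker A$. By linearity this holds for every $\eta$. Hence $\nu[\ell]=v\wedge w(\eta)$ for some linear form $w(\eta)$, where $v=v_1(\xi)$.

On the other hand $\nu[\ell](\eta\eta,\zeta\zeta)=0$ for every $\zeta$, since both arguments of $\ell''$ in (4.2) then lie in $\mathsf K_{\xi+t\eta}$. For generic $\eta$ we have $v\cdot\eta\eta\ne0$, and this forces $w(\eta)\propto v$. Thus $\nu[\ell]=0$ on the leaf $\phi(R)=\phi$.

The leaf is an open piece of the hypersurface $\ell=0$. The polynomial $\ell$ is irreducible, because a product of two non-constant polynomials has degree at least two along a generic direction (2.1). So $\ell$ divides $\nu[\ell]$, which has lower degree. Therefore $\nu[\ell]$ vanishes identically.

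Polarise the part of $\ell$ of degree $m$ on $Y_{\xi_1\eta_1},\dots,Y_{\xi_m\eta_m}$. The result is quadratic in each of the $2m$ covectors. By full degeneracy and $\nu[\ell]=0$, it vanishes to second order when any two of them coincide. It is therefore unchanged when a multiple of one covector is added to another, that is, it is $SL(2m)$-invariant.

It follows that it vanishes if $2m>D$. Otherwise its ratio to the Gram determinant is a Lorentz-invariant rational function of a $2m$-plane, and hence a constant. So $\ell$ is a combination of Lovelock scalars for every $\phi$, and
$$L=L(\phi_0;R)+\sum_m a_m(\phi)\,\mathcal L_m . \tag{4.6}$$

The form $\tau$ now comes from $L(\phi_0;R)$ alone. It vanishes on an open set, hence everywhere. By (4.1) the Lagrangian $L(\phi_0;R)$ has field equations of second order. By [1] it is a Lovelock Lagrangian up to a term with vanishing field equations. This completes the proof of (c).

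### D. $f=\mathcal W_{\mu\nu\rho\sigma}\mathcal W^{\mu\nu\rho\sigma}$

Let $\mathcal W$ be the Weyl tensor and let $D>4$. There is no Einstein limit, so we evaluate (3.1) directly on a vacuum solution. Write the perturbed metric as $e^{2\omega}\tilde g$ with $\tilde g=g+\gamma$. The action is
$$S=\frac12\int\mathrm d^Dx\,\sqrt{-\tilde g}\;e^{(D-4)\omega}\,\mathcal W^2[\tilde g]. \tag{4.7}$$
Varying $\omega$ gives $\mathcal W^2=0$ on the background.

As the complement to the gauge directions we take $\omega$, together with $n-1$ perturbations $\gamma$ whose symbols are transverse and traceless. The blocks of $\mathcal E_{\rm red}$ are as follows.

- The $\gamma\gamma$ block has order $4$. Its symbol is a non-zero multiple of $(\xi^2)^2\gamma_{ij}\gamma^{ij}$.
- The $\omega\omega$ entry is proportional to $\mathcal W^2$ and vanishes.
- The mixed block has order $2$. Its symbol is a non-zero multiple of $(D-4)\,\xi^2E^{ij}\gamma_{ij}$, where $E_{ij}$ is the electric part of $\mathcal W$ in the rest frame of $\xi$.

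Eliminating $\gamma$ leaves an operator of order zero on $\omega$, with symbol proportional to $(D-4)^2E_{ij}E^{ij}$. This vanishes for all timelike $\xi$ only if $\mathcal W=0$. On every other vacuum solution, for instance a non-flat Ricci-flat plane wave, $\deg\mathcal E_{\rm red}=4(n-1)$ and
$$\mathcal N=D(D-2)-2 . \tag{4.8}$$
This proves (d), and gives $13$ degrees of freedom in $D=5$. Exactly four functions are lost relative to a non-degenerate theory, whereas two additional constraints had been identified in [2].

## V. Conclusion

We have solved the condition that the kinetic matrix of $f(\text{Riemann})$ gravity have rank one, and have turned its rank into a count of degrees of freedom. Together these results show that, among four-dimensional theories with an Einstein limit, the family (4.5) contains every theory with at most one extra mode.

Several questions remain open. We have not classified rank two in odd dimensions, nor higher ranks. Some restriction is needed there, since new massive gravity in $D=3$ [13] has rank two and is not a function of $\mathcal R$. We do not know whether the lower value in (1.4) ever occurs. The necessity part of (c) uses backgrounds with matter, and we have not proved a version restricted to vacuum solutions. Finally, our count does not decide the stability of the modes.

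## Appendix: The weak-curvature limit of $G$

Consider the metrics
$$g_{\mu\nu}=g^{\rm flat}_{\mu\nu}-\frac\epsilon3\,R^0_{\mu\rho\nu\sigma}x^\rho x^\sigma-\frac t6\,S^0_{\lambda\mu\rho\nu\sigma}x^\lambda x^\rho x^\sigma , \tag{A1}$$
each supported by a medium. The coordinates are normal, and at the origin $R=\epsilon R^0$ and $\nabla R=tS^0$. We choose $R^0$, $S^0$ and a timelike $\xi^0$ generically. For small non-zero $\epsilon$ and $t$, the ranks $r$ and $c$ then have their generic values near $(0,\xi^0)$.

We use the following fact twice. If a matrix depends meromorphically on $\epsilon$ and on other variables, its kernel extends analytically to $\epsilon=0$ near generic values of those variables. To see this, divide its Plücker coordinates by the appropriate power of $\epsilon$.

Write the full symbols of $\mathcal E_{\rm red}$ and $\mathcal E_3$ as $p_4+p_3+p_2+\cdots$ and $C+G_1+\cdots$. Take $k$ and $l$ homogeneous of degree zero, each normalised to contain a unit block. Since $Cl=0$ and $l^TC=0$, the product rule gives
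$$G=l^TG_1l+l^T\frac{\partial C}{\partial\xi_\mu}\frac{\partial l}{\partial x^\mu}=l^TG_1l+\frac{\partial l^T}{\partial\xi_\mu}\frac{\partial C}{\partial x^\mu}\,l . \tag{A2}$$

The third-order symbol of $\mathcal E_{\rm red}k$ is $b=p_3k+\partial_\xi p_4\cdot\partial_xk$, and $C=k^Tb$. At the origin $b$ is affine in the third derivatives of the metric. It vanishes there for $t=0$, because (A1) is then even in $x$. So at the origin $b$ and $C$ are proportional to $t$.

It follows that $l(0,\xi)$ is independent of $t$. By the fact above, $l$ and $\partial_\xi l$ have finite limits at $(0,\xi^0)$ as $\epsilon\to0$. For fixed $\epsilon\ne0$, the remaining factors $G_1$ and $\partial_xC$ in (A2) are continuous in $t$. We may therefore evaluate them at $t=0$.

The second-order symbol of the last term of (3.3) is quadratic in $b$, so it vanishes at the origin when $t=0$. Only $k^\dagger\mathcal E_{\rm red}k$ remains. For $t=0$ the curvature in an orthonormal frame is $\epsilon(R^0+O(\epsilon))$. By the same fact, $k$ extends analytically to $\epsilon=0$, where it is independent of $x$.

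At $\epsilon=0$ the metric is flat, $p_3=0$, and $p_2$ is $\kappa$ times the symbol of the linearised Einstein equations. Hence $\partial_xC\to0$ and $G_1\to k^Tp_2k$. At $(0,\xi^0)$ we obtain
$$\lim_{\epsilon\to0}\,\lim_{t\to0}\,G=(kl)^Tp_2\,(kl)\big|_{\epsilon=0}. \tag{A3}$$
Modulo gauge, $p_2$ is a non-zero multiple of (3.5). This is the statement used in Section III C, with $\mathsf S$ spanned by the limiting columns of $kl$.
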